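\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\Est}{\mathrm{Est}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Tolerant Junta Testing by Elimination:\\ A Short Proof of the $2^{\tilde O(k^{1/3})}$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Patel and Servedio proved that the distance from a Boolean function to the nearest $k$-junta can be estimated to within $\pm\eps$ using $2^{k^{1/3}\polylog(k,1/\eps)}$ adaptive queries. We give a short, self-contained proof of this theorem, with the explicit bound $(k/\eps)^{O(k^{1/3}\log(1/\eps))}$.

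Our tester keeps a list of candidate sets of variables and crosses off those that are certified to be poor. It needs no coordinate oracles, normalized influences, recursive filtering or sharp noise operator. Its analysis uses Parseval's identity, one Chebyshev polynomial, and the inequalities of Markov and Cauchy--Schwarz.
\end{abstract}

\section{Introduction}

\begin{quote}
Eliminate all other factors, and the one which remains must be the truth.

\hfill --- Arthur Conan Doyle, \underline{The Sign of the Four}
\end{quote}

A function that is mostly explained by a few of its variables is seldom explained by them exactly. \emph{Tolerant} testing \cite{PRR06} takes this into account. For the class $\calJ_k$ of \emph{$k$-juntas}, the Boolean functions that depend on at most $k$ variables, the task is to estimate
\[
\dist(f,\calJ_k):=\min_{g\in\calJ_k}\ \Pr_{x\sim\bits^n}[f(x)\ne g(x)]
\]
to within $\pm\eps$ from queries to $f:\bits^n\to\bits$. Such an estimate separates distance at most $\eps_1$ from distance at least $\eps_2$ whenever $\eps_2-\eps_1>2\eps$.

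For constant $\eps$, ordinary junta testing takes only $O(k\log k)$ queries \cite{Bla09}, but the known tolerant testers are far more expensive. De, Mossel and Neeman \cite{DMN19} used $2^k\poly(k)$ queries, and Iyer, Tal and Whitmeyer \cite{ITW21} used $2^{\tilde O(\sqrt k)}$. Nadimpalli and Patel \cite{NP24} showed that $2^{\tilde\Theta(\sqrt k)}$ is the right answer for non-adaptive algorithms. Chen, Patel and Servedio \cite{CPS26} then passed this barrier with an adaptive tester that makes $2^{\tilde O(k^{1/3})}$ queries. To our knowledge this is still the best upper bound (see \cite{TY26}), and theirs is the only proof of it.

That proof is long. It first reduces the number of variables with the coordinate oracles of \cite{DMN19,ITW21}. It then searches for the relevant variables that occur in high-degree Fourier coefficients, by a recursive filter that samples from estimated normalized influences and requires a martingale-style analysis. Finally it applies a ``sharp noise'' operator, which makes the Fourier tail small enough for the local estimators of \cite{NP24}.

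\medskip
\noindent{\bf Our work.}
We show that the search for relevant variables can be skipped. Our tester chooses its queries by looking only at the list of candidate sets that it has not yet ruled out. A lemma about set systems, in which $f$ does not appear, guarantees that a sizeable part of this list can be handled with one batch of queries.

\subsection{Our result: a short proof of the tolerant testing theorem}

We prove the main theorem of \cite{CPS26} (Theorem~3 there) in the following form.

\begin{theorem}\label{thm:main}
For all $n,k\ge1$ and $\eps\in(0,1/2]$, there is a classical algorithm that makes at most
\[
(k/\eps)^{O(k^{1/3}\log(1/\eps))}
\]
queries to $f:\bits^n\to\bits$ and, with probability at least $0.8$, outputs $\dist(f,\calJ_k)\pm\eps$.
\end{theorem}

The median of $O(\log(1/\delta))$ runs fails with probability at most $\delta$. For constant $\eps$ the query bound is $2^{O(k^{1/3}\log k)}$.

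\subsection{Discussion}

\begin{remark}[On the origin of the ideas]
Several ideas come from \cite{CPS26}, which builds on \cite{ITW21}. These are protecting a set $C$ of variables and applying noise outside it, averaging out other randomly chosen variables, and placing the degree cutoff at $k^{2/3}$. Using a polynomial approximation of AND to share queries among candidates is due to \cite{NP24}. Random partitions of the variables go back to \cite{FKRSS04,Bla09}, and were used for tolerant testing, with a multiplicative loss, in \cite{BCELR19}. Our additive version, Lemma~\ref{lem:hash}, uses low-degree influences, as \cite{DMN19,ITW21} do.

Lemma~\ref{lem:interval} is in the spirit of the Kleitman--Winston algorithm \cite{KW82} and of protocols for set disjointness under product distributions \cite{BFS86,BGK15}. Measuring progress by the number of surviving candidates is familiar from the halving algorithm \cite{Lit88}. What we believe to be new is the elimination scheme itself, driven by Lemma~\ref{lem:interval} and the one-sided proxy of Lemma~\ref{lem:proxy}.
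\end{remark}

\begin{remark}[On time and adaptivity]
Like the theorem of \cite{CPS26}, Theorem~\ref{thm:main} counts only queries. Both testers enumerate $k$-subsets of a set of size $\poly(k/\eps)$. Ours uses $2^{\tilde O(k^{1/3})}$ rounds of adaptivity for constant $\eps$, which is more than theirs needs.
\end{remark}

\begin{remark}[On the other results of \cite{CPS26}]
Theorem~\ref{thm:main} subsumes the quantum warm-up of \cite{CPS26}. Their agnostic conjunction learner is a separate result, whose proof was already short. For completeness, Appendix~\ref{app:conj} condenses that proof; we claim no new idea there.
\end{remark}

\section{Technical Overview}

Think of $\eps$ as a constant. We hash the variables into $m=\poly(k)$ buckets, and call each set $U$ of $k$ buckets a \emph{candidate}. Its \emph{score} is the best correlation of $f$ with a Boolean function of those buckets. The top score is close to the best correlation of $f$ with a $k$-junta. So it suffices to decide, approximately, whether some score reaches a threshold $\theta$.

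Let $\calF$ be the family of surviving candidates and let $\ell\approx k^{2/3}$. From $\calF$ alone we draw random sets $C\subseteq W\subseteq[m]$ with two properties. First, a $2^{-\tilde O(k/\ell)}$ fraction of $\calF$ typically lies between $C$ and $W$. Second, any fixed set $S$ is unlikely to satisfy both $S\subseteq W$ and $|S\setminus C|\ge\ell$. Whatever $f$ is, it therefore typically has little Fourier weight on such sets.

For each $U$ between $C$ and $W$ we define a proxy for its score, using a polynomial of degree $O(\sqrt\ell)$. All these proxies can be estimated from one batch of $2^{\tilde O(\sqrt\ell)}$ queries. A proxy is close to the score when the Fourier weight just mentioned is small, and it is \emph{never} below the score.

We delete the candidates whose proxies are clearly below $\theta$, and repeat. A candidate of score $\theta$ survives. If all scores are well below $\theta$, each round deletes a $2^{-\tilde O(k/\ell)}$ fraction of $\calF$ in expectation, so $\calF$ is empty after $2^{\tilde O(k/\ell)}$ rounds. The choice of $\ell$ balances $k/\ell$ against $\sqrt\ell$.

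\section{Preliminaries}

\subsection{Fourier basics and junta correlation}

Norms are taken under the uniform distribution on $\bits^n$, and $g=\sum_{T\subseteq[n]}\hat g(T)\chi_T$ is the Fourier expansion of $g:\bits^n\to\mathbb R$. For $J\subseteq[n]$ let
\[
g^{\subseteq J}(x):=\E_y[g(y)\mid y_J=x_J]=\sum_{T\subseteq J}\hat g(T)\chi_T(x).
\]
Averaging does not increase the $L_1$ norm, so $\|g^{\subseteq J}\|_1\le\|g\|_1\le\|g\|_2$. The Boolean function of $x_J$ that correlates best with $f$ is the sign of $f^{\subseteq J}$. Hence
\begin{equation}\label{eq:corr}
\corr(f,\calJ_k):=\max_{|J|\le k}\|f^{\subseteq J}\|_1=1-2\dist(f,\calJ_k).
\end{equation}

\subsection{A Chebyshev polynomial}

\begin{lemma}\label{lem:cheb}
Let $\ell\ge1$, $\eta\in(0,1)$ and $d=\lceil\sqrt\ell\log_2(2/\eta)\rceil$. There is a polynomial $q$ of degree $d$, whose coefficients have absolute values summing to at most $6^d$, such that
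\[
q(0)=1,\qquad |q|\le1\text{ on }[0,1],\qquad |q|\le\eta\text{ on }[1/(2\ell),1].
\]
\end{lemma}

\begin{proof}
Let $\gamma=1/(2\ell)$ and $q(t)=T_d(1+\gamma-t)/T_d(1+\gamma)$, where $T_d$ is the Chebyshev polynomial of the first kind. Recall that $|T_d|\le1$ on $[-1,1]$, and that for $y\ge1$ the function $T_d(y)$ is increasing and at least $\frac12(y+\sqrt{y^2-1})^d$. The displayed properties follow, since
\[
T_d(1+\gamma)\ge\tfrac12(1+1/\sqrt\ell)^d\ge\tfrac12\,2^{d/\sqrt\ell}\ge1/\eta.
\]
By the recurrence $T_{j+1}(y)=2yT_j(y)-T_{j-1}(y)$ and induction, the coefficients of $T_j(1+\gamma-t)$ have absolute values summing to at most $6^j$.
\end{proof}

\section{A $2^{\tilde O(k^{1/3})}$-Query Tolerant Junta Tester}

Fix $f:\bits^n\to\bits$. Throughout this section,
\[
\eta=\eps/3,\qquad m=\lceil400k^3/\eta^4\rceil,\qquad \ell=\lceil k^{2/3}\rceil,
\]
and $q$ and $d$ are given by Lemma~\ref{lem:cheb}.

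\subsection{Hashing the variables}

Let $h:[n]\to[m]$ be a uniformly random map, and call $h^{-1}(j)$ \emph{bucket} $j$. For $U\subseteq[m]$, let $P_U$ be the operator that averages out the buckets outside $U$, that is, $P_Ug:=g^{\subseteq h^{-1}(U)}$. The top score is
\[
v:=\max_{U\subseteq[m],\,|U|=k}\|P_Uf\|_1\in[0,1].
\]

\begin{lemma}\label{lem:hash}
With probability at least $0.9$ over $h$, we have $\corr(f,\calJ_k)\le v\le\corr(f,\calJ_k)+\eta$.
\end{lemma}

\begin{proof}
Any $k$ variables lie in at most $k$ buckets, which gives the first inequality.

For the second, give variable $i$ the weight $w_i:=\sum_{T\ni i,\,|T|\le k}\hat f(T)^2$, so that $\sum_iw_i\le k$. In each nonempty bucket choose a variable of largest weight as its \emph{leader}. Let $r_j$ be the total weight of the non-leaders in bucket $j$. For every $i$ in bucket $j$, the other variables of that bucket have total weight at least $r_j$. Therefore
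\[
\E\sum_jr_j^2\ \le\ \E\sum_{i\ne i':\ h(i)=h(i')}w_iw_{i'}\ \le\ k^2/m,
\]
where the middle sum is over ordered pairs. Next let $Z:=\sum_{|T|>k,\ |h(T)|\le k}\hat f(T)^2$. A set $T$ contributes only if two of its first $k+1$ elements collide, so $\E Z\le\binom{k+1}2/m\le k^2/m$.

Given a $k$-set $U\subseteq[m]$, let $J$ be the set of leaders of its buckets, so $|J|\le k$. If $T\subseteq h^{-1}(U)$ and $T\not\subseteq J$, then either $T$ is counted in $Z$, or $|T|\le k$ and $T$ contains a non-leader. Thus
\[
\|P_Uf-f^{\subseteq J}\|_2^2\ \le\ Z+\sum_{j\in U}r_j\ \le\ Z+\Big(k\sum_{j\in[m]}r_j^2\Big)^{1/2}.
\]
The right side does not depend on $U$, and its expectation is at most $k^2/m+\sqrt{k^3/m}\le\eta^2/10$. With probability at least $0.9$ it is at most $\eta^2$, and then $\|P_Uf\|_1\le\|f^{\subseteq J}\|_1+\eta$ for every $U$.
\end{proof}

From now on $h$ is fixed. For $S\subseteq[m]$ let $f_S:=\sum_{T:\,h(T)=S}\hat f(T)\chi_T$. These functions are orthogonal, $\sum_S\|f_S\|_2^2=1$, and $P_Uf=\sum_{S\subseteq U}f_S$.

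\subsection{A random interval of candidates}

For $C\subseteq W\subseteq[m]$, write $[C,W]:=\{U:C\subseteq U\subseteq W\}$.

\begin{lemma}\label{lem:interval}
Given a nonempty family $\calF$ of $k$-subsets of $[m]$ and $p\in(0,1)$, one can sample sets $C\subseteq W\subseteq[m]$ such that:
\begin{enumerate}
\item[(i)] for every fixed $S\subseteq[m]$, we have $\Pr[S\subseteq W\text{ and }|S\setminus C|\ge\ell]\le(1-p)^\ell$;
\item[(ii)] with probability at least $1/2$, we have $|\calF\cap[C,W]|\ge\frac12(2m)^{-2pk}|\calF|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\calF_W:=\{U\in\calF:U\subseteq W\}$. Start with $C=W=[m]$. While fewer than half of the members of $\calF_W$ contain $C$, perform the following step:
\begin{quote}
Choose an element $i\in C$ that lies in the fewest members of $\calF_W$, and remove it from $C$. Then toss a fresh coin, and with probability $p$ remove $i$ from $W$ as well.
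\end{quote}
The process stops at the latest when $C=\emptyset$.

The event in (i) requires that at least $\ell$ elements of $S$ are chosen, and that the first $\ell$ of them all stay in $W$. Each coin is tossed after its element is chosen, so this has probability at most $(1-p)^\ell$.

For (ii), consider the step that begins with $|C|=j$, if there is one. The average of $|C\setminus U|$ over $U\in\calF_W$ is at least $j-k$. It is also at least $1/2$, because the process has not stopped. So the chosen element is missing from at least an
\[
a_j:=\frac{\max\{j-k,\,1/2\}}{j}
\]
fraction of $\calF_W$. Hence $\calF_W$ stays nonempty. With probability $p$ the step lowers $\ln|\calF_W|$ by at most $\ln(1/a_j)$, and otherwise it leaves $\calF_W$ unchanged. At the end of the process, therefore,
\[
\E\ln\frac{|\calF|}{|\calF_W|}\ \le\ p\sum_{j=1}^m\ln\frac1{a_j}\ =\ p\ln\frac{2^k\,m!}{(m-k)!}\ \le\ pk\ln(2m).
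\]
By Markov's inequality, $|\calF_W|\ge(2m)^{-2pk}|\calF|$ with probability at least $1/2$. By the stopping rule, at least half of $\calF_W$ lies in $[C,W]$.
\end{proof}

\subsection{A one-sided proxy for junta correlation}

Fix $C\subseteq W\subseteq[m]$. Let $N$ be the noise operator $Ng(x):=\E[g(y)]$, where $y$ is obtained from $x$ by resampling each bucket outside $C$ independently with probability $1-2^{-1/\ell}$. Resampling any bucket of $S$ averages $f_S$ to zero, so $Nf_S=2^{-|S\setminus C|/\ell}f_S$. For $U\in[C,W]$ define
\[
L_U:=\frac1\ell\,N\sum_{i\in[m]\setminus U}\big(\mathrm{Id}-P_{[m]\setminus\{i\}}\big)
\qquad\text{and}\qquad
g_U:=q(L_U)\,P_Wf.
\]
Our proxy for the score of $U$ is $\|g_U\|_1$. The role of $N$ is to keep all eigenvalues of $L_U$ in $[0,1]$, where $q$ is bounded. This is why no sharp Fourier cutoff is needed. Let
\[
\beta(C,W):=\sum_{S\subseteq W,\ |S\setminus C|\ge\ell}\|f_S\|_2^2.
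\]

\begin{lemma}\label{lem:proxy}
Every $U\in[C,W]$ satisfies $\ \|P_Uf\|_1\le\|g_U\|_1\le\|P_Uf\|_1+\eta+\sqrt{\beta(C,W)}$.
\end{lemma}

\begin{proof}
The operator $\mathrm{Id}-P_{[m]\setminus\{i\}}$ fixes $f_S$ if $i\in S$ and annihilates it otherwise. So $L_Uf_S=\lambda_Sf_S$, where
\[
\lambda_S:=\frac{|S\setminus U|}{\ell}\,2^{-|S\setminus C|/\ell}.
\]
If $S\subseteq U$, then $q(\lambda_S)=q(0)=1$. As $U\subseteq W$, this gives
\begin{equation}\label{eq:g}
g_U=P_Uf+\sum_{S\subseteq W,\ S\not\subseteq U}q(\lambda_S)f_S.
\end{equation}
In particular $P_Ug_U=P_Uf$, which proves the first inequality.

Since $C\subseteq U$, we have $|S\setminus U|\le|S\setminus C|$. Thus $0\le\lambda_S\le\max_{y\ge0}y2^{-y}\le1$, and $|q(\lambda_S)|\le1$ for all $S$. If $S\not\subseteq U$ and $|S\setminus C|<\ell$, then also $\lambda_S\ge1/(2\ell)$, so $|q(\lambda_S)|\le\eta$. By \eqref{eq:g} and orthogonality, $\|g_U-P_Uf\|_2^2\le\eta^2+\beta(C,W)$. This proves the second inequality.
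\end{proof}

All the proxies in an interval can be estimated from the same queries.

\begin{lemma}\label{lem:est}
Given $C\subseteq W$ and $\delta\in(0,1)$, one can make $\poly(m^d,1/\delta)$ queries to $f$ and then compute numbers $\Est_U$ for all $U\in[C,W]$, such that for each $U$,
\[
\Pr\big[\,|\Est_U-\|g_U\|_1|>\eta\,\big]\le\delta.
\]
\end{lemma}

\begin{proof}
Let $B:=(12m)^d$. All our operators commute, and $P_VP_{V'}=P_{V\cap V'}$. So $L_U^jP_W$ is a sum of at most $(2m)^j$ terms of the form $\pm\ell^{-j}N^jP_{W\setminus A}$ with $|A|\le j$. By the coefficient bound of Lemma~\ref{lem:cheb},
\[
g_U=\sum_{j=0}^d\ \sum_{A\subseteq[m],\,|A|\le d}c_{U,j,A}\,N^jP_{W\setminus A}f,
\qquad\text{with}\qquad\sum_{j,A}|c_{U,j,A}|\le B.
\]
The coefficients are known, and there are at most $(d+1)(m+1)^d\le B$ pairs $(j,A)$. The function $N^jP_{W\setminus A}f$ does not depend on $U$. One query gives an unbiased $\pm1$ estimate of its value at $x$: apply the noise $j$ times to $x$, resample the buckets outside $W\setminus A$, and query $f$.

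Draw independent uniform points $x^1,\dots,x^Q$. For every $t$ and every $(j,A)$, estimate $N^jP_{W\setminus A}f(x^t)$ by the average of $Q$ independent queries. This takes at most $BQ^2$ queries. Substitute the averages into the expansion to get an estimate $\tilde g_U(x^t)$ of $g_U(x^t)$, and set $\Est_U:=\frac1Q\sum_t|\tilde g_U(x^t)|$.

Given $x^t$, each average has variance at most $1/Q$, so $\E|\tilde g_U(x^t)-g_U(x^t)|\le B/\sqrt Q$. Also $|g_U|\le B$ everywhere, so $\frac1Q\sum_t|g_U(x^t)|$ has mean $\|g_U\|_1$ and variance at most $B^2/Q$. Hence $\E\big|\Est_U-\|g_U\|_1\big|\le2B/\sqrt Q$. Take $Q=\lceil(2B/(\eta\delta))^2\rceil$ and apply Markov's inequality. The query bound follows because $1/\eta\le m$.
\end{proof}

\subsection{Putting it all together}

\subsubsection{The testing algorithm}

The remaining parameters are
\[
p=1-(\eta^2/4)^{1/\ell},\qquad
\alpha=\frac{(2m)^{-2pk}}{16},\qquad
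R=\Big\lceil\frac{(k+1)\ln m}{\alpha}\Big\rceil,\qquad
\delta=\frac1{mR}.
\]

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textsc{Eliminate}$(\theta)$:
\begin{enumerate}
\item Let $\calF$ be the family of all $k$-subsets of $[m]$.
\item Repeat $R$ times, or until $\calF$ is empty:
\begin{enumerate}
\item Sample $C\subseteq W$ by applying Lemma~\ref{lem:interval} to $\calF$ and $p$.
\item Compute the numbers $\Est_U$ by Lemma~\ref{lem:est}, with fresh randomness.
\item Delete from $\calF$ every $U\in\calF\cap[C,W]$ with $\Est_U<\theta-\eta$.
\end{enumerate}
\item Accept if $\calF$ is nonempty, and reject otherwise.
\end{enumerate}
\textsc{Junta-Distance}: Draw $h$. Run \textsc{Eliminate}$(\theta)$ for every multiple $\theta$ of $\eta$ in $[0,1]$. Let $\theta^\star$ be the largest accepted value, or $0$ if there is none. Output $(1-\theta^\star)/2$.
\end{minipage}}
\end{center}

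\subsubsection{Efficiency}\label{sec:eff}

The algorithm invokes Lemma~\ref{lem:est} at most $2R/\eta$ times, so it makes $\poly(m^d,R)=m^{O(d+pk)}$ queries. Since $p\le\ln(4/\eta^2)/\ell$, both $d$ and $pk$ are $O(k^{1/3}\log(1/\eps))$. As $m=\poly(k/\eps)$, the total is $(k/\eps)^{O(k^{1/3}\log(1/\eps))}$.

\subsubsection{Correctness}

\begin{lemma}\label{lem:yes}
If $v\ge\theta$, then \textsc{Eliminate}$(\theta)$ accepts with probability at least $1-1/m$.
\end{lemma}

\begin{proof}
Let $U$ attain $v$. In any round with $U\in[C,W]$, Lemma~\ref{lem:proxy} gives $\|g_U\|_1\ge\theta$. So by Lemma~\ref{lem:est}, each round deletes $U$ with probability at most $\delta$. Finally, $R\delta=1/m$.
\end{proof}

\begin{lemma}\label{lem:no}
If $v<\theta-4\eta$, then \textsc{Eliminate}$(\theta)$ rejects with probability at least $1-1/m$.
\end{lemma}

\begin{proof}
Condition on the history before a round in which $\calF\ne\emptyset$. By Lemma~\ref{lem:interval}(i),
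\[
\E\beta(C,W)\le(1-p)^\ell\sum_S\|f_S\|_2^2=\eta^2/4,
\]
so $\beta(C,W)\le\eta^2$ with probability at least $3/4$. Together with Lemma~\ref{lem:interval}(ii), this shows that with probability at least $1/4$,
\[
\beta(C,W)\le\eta^2\qquad\text{and}\qquad|\calF\cap[C,W]|\ge8\alpha|\calF|.
\]
Given such $C$ and $W$, each $U\in\calF\cap[C,W]$ has $\|g_U\|_1\le v+2\eta<\theta-2\eta$ by Lemma~\ref{lem:proxy}. It is therefore deleted with probability at least $1-\delta\ge1/2$.

So the round deletes at least $\frac14\cdot8\alpha\cdot\frac12|\calF|=\alpha|\calF|$ candidates in expectation. At the end,
\[
\Pr[\calF\ne\emptyset]\le\E|\calF|\le m^k(1-\alpha)^R\le1/m.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The query bound was shown in Section~\ref{sec:eff}. There are at most $2/\eta$ thresholds. So with probability at least $0.9-2/(\eta m)\ge0.8$, the conclusion of Lemma~\ref{lem:hash} holds and every call behaves as in Lemmas~\ref{lem:yes} and~\ref{lem:no}. In that case $v-\eta\le\theta^\star\le v+4\eta$, and hence $|\theta^\star-\corr(f,\calJ_k)|\le5\eta$. By \eqref{eq:corr}, the output is within $5\eta/2<\eps$ of $\dist(f,\calJ_k)$. \qed

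\appendix

\section{Agnostically learning conjunctions}\label{app:conj}

Nothing above depends on this appendix. It repackages the learning argument of \cite{CPS26} (see also \cite{DKR25}) as a single regression.

We use the degree-one case of \cite[Theorem~5]{KKMS08}. Let examples $(z,y)$ come from any distribution on $\bits^D\times\bits$. Suppose a Boolean function $c$ satisfies $\E[(\psi(z)-c(z))^2]\le\eps^2$ for some linear $\psi$. Then $L_1$ regression, without knowing $c$, runs in time $\poly(D,1/\eps)$ and with probability $0.9$ finds a hypothesis whose error exceeds that of $c$ by at most $O(\eps)$.

\begin{theorem}[\cite{CPS26,DKR25}]
For $\eps\in(0,1/2]$, conjunctions over $\bits^n$ can be agnostically learned to excess error $\eps$, under any distribution, in time $(n/\eps)^{O(n^{1/3}\log(1/\eps))}$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil n^{2/3}\rceil$ and $\eta=\eps/3$, and take $q$ and $d$ from Lemma~\ref{lem:cheb}. Let $S(x)$ be the set of literals that $x$ falsifies. Let $U$ be the set of literals absent from an optimal conjunction $c$, so that $c(x)=1$ exactly when $S(x)\subseteq U$. Call $x$ \emph{bad} for a set $C$ of literals if $S(x)\subseteq U$ and $|S(x)\setminus C|\ge\ell$.

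Draw $O(n/\eta^2)$ examples. By a union bound over the $4^n$ sets $C$, with probability $0.9$ the sample contains a bad point for every $C$ whose bad points have mass above $\eta^2$. Starting from $C=\emptyset$, add $S(x)$ to $C$ as long as some sample point $x$ is bad for $C$. After at most $2n/\ell$ steps we reach a set $C\subseteq U$ whose bad points have mass at most $\eta^2$.

Let $\sigma_C(x)=1$ if $|S(x)\setminus C|<\ell$, and $\sigma_C(x)=-1$ otherwise. Put
\[
\psi(x):=(1+\sigma_C(x))\,q\big(|S(x)\setminus U|/\ell\big)-1.
\]
Then $|\psi-c|=2$ on bad points and $|\psi-c|\le2\eta$ elsewhere, so $\E[(\psi-c)^2]\le8\eta^2\le\eps^2$.

Since $|S(x)\setminus U|$ is affine in $x$, the function $\psi$ is linear in the features $\chi_T$ and $\sigma_{C'}\chi_T$. Here $|T|\le d$, and $C'$ ranges over all unions of at most $2n/\ell$ sampled sets $S(x)$. There are $(n/\eps)^{O(n^{1/3}\log(1/\eps))}$ such features. Run $L_1$ regression on them with fresh examples, and rescale $\eps$ by a constant.
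\end{proof}

\end{document}
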